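\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{thmgamma}{Theorem~\ref{thm:gamma}}
\newtheorem*{thmh}{Theorem~\ref{thm:h}}
\newtheorem*{thmbound}{Theorem~\ref{thm:bound}}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{discussion}[thm]{Discussion}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\re}{Re}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\stmtgamma}{Let $a,b,i,j,d$ be integers with $0\le i\le a-2$,
$0\le j\le b-2$ and $d\ge 6$. There is a simplicial $d$-polytope whose
boundary is flag and has $\gamma$-vector $(1,\,a+b,\,ab-3,\,ij)$. In
particular, if $1\le t\le\floor{n/2}-5$, then
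$(1,\,n,\,\floor{n^2/4}-3,\,t)$ is the $\gamma$-vector of a flag polytopal
sphere and is not a clique vector.}

\newcommand{\stmth}{Let $a,b,i,j$ be integers with $0\le i\le a-1$ and
$0\le j\le b-1$. There is a poset whose order complex is pure,
two-dimensional and vertex decomposable, and has $h$-vector
$(1,\,a+b,\,ab-1,\,ij)$. In particular, if $1\le t\le\floor{n/2}-3$, then
$(1,\,n,\,\floor{n^2/4}-1,\,t)$ is the $h$-vector of a Cohen-Macaulay flag
complex and is not a clique vector.}

\newcommand{\stmtbound}{Let $n\ge1$ and $t\ge0$. If $(1,n,m,t)$ is the
$h$-vector of a Cohen-Macaulay flag complex, or the $\gamma$-vector of a
flag homology sphere, then $m\le n^2/4+3t/n$.}

\title{Gamma-Vectors, $h$-Vectors and Clique Vectors of Flag Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\gamma$-vector of a flag sphere need not be the face
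vector of a flag complex, which disproves a conjecture of Nevo and
Petersen. The counterexamples are boundaries of polytopes and exist in
every dimension from five on. We also disprove the corresponding
conjectures of Cook and Nagel and of Constantinescu and Varbaro on
$h$-vectors of Cohen-Macaulay flag complexes. In both cases we expand a
fixed small complex according to four weights, and compute the invariants
as functions of the weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Delta$ be a simplicial complex of dimension $d-1$ on a finite vertex
set, and let $\Bbbk$ be a field. We call $\Delta$ \emph{flag} if every set
of pairwise adjacent vertices is a face, \textit{i.e.}, if its
Stanley-Reisner ideal is the edge ideal of a graph. The \emph{clique
vector} of a graph is $(1,c_1,c_2,\ldots)$, where $c_i$ is the number of
cliques with $i$ vertices. Thus the clique vectors are exactly the face
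vectors of flag complexes. Trailing zeros in a vector will be ignored. This
paper concerns two conjectures, each of which says that a certain invariant
of $\Delta$, defined by alternating sums of face numbers, is a clique
vector.

When $\Delta$ is a homology sphere, its $h$-polynomial is palindromic, so
it has a unique expansion $\sum_i\gamma_iz^i(1+z)^{d-2i}$. The vector
$(\gamma_0,\gamma_1,\ldots)$ is the \emph{$\gamma$-vector} of $\Delta$.
\'S.~Gal~\cite{Gal05} conjectured that it is non-negative if $\Delta$ is
flag. E.~Nevo and T.~K.~Petersen~\cite[Section~6]{NP11} proposed an
explanation of this non-negativity: \emph{the $\gamma$-vector of a flag
homology sphere is a clique vector}. Our main result shows that this is
false, even for polytopes.

\begin{thm}
\label{thm:gamma}
\stmtgamma
\end{thm}

The first counterexample in this family is a five-dimensional sphere with
$24$ vertices and $\gamma$-vector $(1,12,33,1)$. The dimension cannot be
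lowered: for flag spheres of dimension at most four the conjecture follows
from the work of M.~Davis and B.~Okun~\cite{DO01} and of Gal~\cite{Gal05}.
Nevo and Petersen constructed the required complexes for Coxeter complexes
and for the duals of associahedra and cyclohedra. N.~Aisbett and
V.~Volodin~\cite{AV20} proved the conjecture for every sphere obtained from
the boundary of a cross-polytope by subdividing edges. J.-P.~Labb\'e and
Nevo~\cite{LN17} proved, for all flag homology spheres, several numerical
statements that it predicts. Nevo and Petersen also made two weaker
conjectures, in which the complex realizing the $\gamma$-vector is
arbitrary or balanced. Theorem~\ref{thm:gamma} does not affect these, nor
does it affect Gal's conjecture; see Remark~\ref{rmk:balanced}.

The second conjecture is about $h$-vectors. D.~Cook and
U.~Nagel~\cite{CN12} and, independently, A.~Constantinescu and
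M.~Varbaro~\cite{CV13} showed that every clique vector is the $h$-vector of
a vertex decomposable flag complex. Both papers conjecture the converse,
and~\cite{CV13} conjectures it for all Cohen-Macaulay flag complexes. The
converse is true for the independence complex of a Cohen-Macaulay bipartite
graph~\cite{CN12}. Such a graph is encoded by a poset, by a theorem of
J.~Herzog and T.~Hibi~\cite{HH05}, and the $h$-vector counts the antichains
of that poset. In general, G.~Caviglia, Constantinescu and
Varbaro~\cite{CCV14} proved that the $h$-vector of a Cohen-Macaulay flag
complex is the face vector of some simplicial complex. We show that this
complex cannot always be chosen to be flag.

\begin{thm}
\label{thm:h}
\stmth
\end{thm}

Here the first counterexample has $11$ vertices and $h$-vector
$(1,8,15,1)$. We know of no earlier counterexample to either conjecture.

The method has a parallel in M.~Kummini's work on bipartite edge
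ideals~\cite{Kum09}. He collapses an unmixed bipartite graph to a smaller
Cohen-Macaulay one, recording the sizes $\zeta_i$ of the collapsed blocks
as weights. The regularity does not depend on the weights, while the depth
is an explicit function of them, read off from the antichains of the
associated poset. He then reverses the process, and chooses weights so as
to prescribe the depth. We also use weights, with different blocks,
namely paths that subdivide edges of a sphere and antichains that replace
elements of a poset. In each case there are four weights. Two of them have
no effect on the coefficient of $z^3$, and they can be used to bring the
coefficient of $z^2$ within a constant of Mantel's bound. A graph that is
so close to Mantel's bound has either no triangles or many.

Precisely, a graph with $n$ vertices and $t\ge1$ triangles has at most
$\floor{n^2/4}-\floor{n/2}+t+1$ edges (Lemma~\ref{lem:triangles}). For
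fixed $t$, our examples exceed this by about $n/2$. The last theorem shows
that, up to an additive constant, no example can do better.

\begin{thm}
\label{thm:bound}
\stmtbound
\end{thm}

In Section~\ref{sec:flag} we fix notation and prove the bound on graphs and
the formula for weighted subdivisions. Section~\ref{sec:gamma} contains the
proof of Theorem~\ref{thm:gamma}, and Section~\ref{sec:h} contains the
proofs of Theorems~\ref{thm:h} and~\ref{thm:bound}.

\section{Flag Complexes}
\label{sec:flag}

Our references for Stanley-Reisner rings and for polytopes
are~\cite{Sta96} and~\cite{Zie95}. Let $\Delta$ be a complex of dimension
$d-1$, with $f_i$ faces of dimension $i$. Set
\[
f_\Delta(z)=\sum_{F\in\Delta}z^{|F|},\qquad
h_\Delta(z)=(1-z)^df_\Delta\Bigl(\frac{z}{1-z}\Bigr).
\]
The coefficients of $h_\Delta$ form the \emph{$h$-vector}. If $\Delta$ is a
homology sphere, we write $\gamma_\Delta(z)=\sum_i\gamma_iz^i$, so that
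\begin{equation}
\label{eqn:hgamma}
h_\Delta(z)=(1+z)^d\,\gamma_\Delta\Bigl(\frac{z}{(1+z)^2}\Bigr).
\end{equation}
The \emph{link} of a face $F$ is $\lk_\Delta F=\{G : G\cap F=\varnothing,\
G\cup F\in\Delta\}$, and $\Delta*\Gamma$ denotes the join. Links and joins
of flag complexes are flag. In a flag complex, the vertices of
$\lk_\Delta F$ are the common neighbours of the vertices of $F$.

A \emph{polytopal sphere} is the boundary complex of a simplicial polytope.
Links, joins and stellar subdivisions of polytopal spheres are polytopal
spheres, and $\gamma_{\Delta*\Gamma}=\gamma_\Delta\gamma_\Gamma$. For
spheres of dimension $0$, $1$, $2$ and $3$, the definitions give
\begin{equation}
\label{eqn:lowdim}
\begin{gathered}
\gamma_\Delta=1,\qquad \gamma_\Delta=1+(f_0-4)z,\qquad
\gamma_\Delta=1+(f_0-6)z,\\
\gamma_\Delta=1+(f_0-8)z+(f_1-5f_0+16)z^2,
\end{gathered}
\end{equation}
respectively.

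We need only one property of clique vectors. It is an elementary estimate
of the kind used by P.~Erd\H{o}s in~\cite{Erd62}.

\begin{lemma}
\label{lem:triangles}
If a graph has $n$ vertices, $m$ edges and $t\ge1$ triangles, then
\[
m\le\floor{(n-1)^2/4}+t+1=\floor{n^2/4}-\floor{n/2}+t+1.
\]
\end{lemma}

\begin{proof}
Fix a triangle $T$. Let $t_1$ be the number of triangles with exactly two
vertices in $T$, and $t_2$ the number of triangles disjoint from $T$. Then
$t_1+t_2\le t-1$. A vertex outside $T$ with $k$ neighbours in $T$
contributes $\binom k2$ to $t_1$, and $k\le1+\binom k2$. Hence at most
$n-3+t_1$ edges have exactly one end in $T$. The graph induced on the
complement of $T$ becomes triangle-free when at most $t_2$ edges are
deleted. By Mantel's theorem it has at most $\floor{(n-3)^2/4}+t_2$ edges.
Therefore
\[
m\le 3+(n-3)+\floor{(n-3)^2/4}+(t-1).
\]
Since $\floor{(n-1)^2/4}=\floor{(n-3)^2/4}+n-2$, this is the assertion.
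\end{proof}

The \emph{subdivision} of $\Delta$ at an edge $e=\{u,v\}$, with new vertex
$w$, is
\[
\Delta_e=\{F\in\Delta: e\not\subseteq F\}\ \cup\
\{F\cup\{w\}: e\not\subseteq F,\ F\cup e\in\Delta\}.
\]
We call $\{u,w\}$ and $\{v,w\}$ the \emph{halves} of $e$. Every edge of
$\Delta$ other than $e$ is an edge of $\Delta_e$, and every new edge
contains $w$. The next lemma is well known; the formula in it is due to
Gal~\cite{Gal05}.

\begin{lemma}
\label{lem:subdiv}
Let $\Delta$ be a flag polytopal sphere, $e$ an edge of $\Delta$, and
$L=\lk_\Delta e$.
\begin{enumerate}
\item\label{it:flag} $\Delta_e$ is a flag polytopal sphere, and
$\gamma_{\Delta_e}=\gamma_\Delta+z\gamma_L$.
\item\label{it:half} Each half of $e$ has link $L$ in $\Delta_e$.
\item\label{it:link} Let $e'$ be an edge of $\Delta$ disjoint from $e$.
Then $\lk_{\Delta_e}e'$ equals $(\lk_\Delta e')_e$ if $e\in\lk_\Delta e'$,
and equals $\lk_\Delta e'$ otherwise.
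\end{enumerate}
\end{lemma}

\begin{proof}
Statements \eqref{it:half} and \eqref{it:link} are immediate from the
description of $\Delta_e$. For \eqref{it:flag}, note first that $\Delta_e$
is a stellar subdivision, so it is polytopal. Let $K$ be a set of pairwise
adjacent vertices of $\Delta_e$, and put $F=K\setminus\{w\}$. Then
$e\not\subseteq F$, and $F\in\Delta$ because $\Delta$ is flag. If $w\in K$,
then each vertex of $F\setminus e$ is adjacent in $\Delta$ to both ends of
$e$, so $F\cup e\in\Delta$. In either case $K\in\Delta_e$. Thus $\Delta_e$
is flag.

The faces that are removed contribute $z^2f_L$ to $f_\Delta$, and the new
faces contribute $z(1+2z)f_L$ to $f_{\Delta_e}$. Hence
$f_{\Delta_e}=f_\Delta+z(1+z)f_L$. As $\dim L=\dim\Delta-2$, this gives
$h_{\Delta_e}=h_\Delta+zh_L$. Now apply~\eqref{eqn:hgamma}.
\end{proof}

\begin{discussion}
\label{disc:weights}
Let $\Delta$ be a flag polytopal sphere, let $e_1,\ldots,e_k$ be pairwise
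disjoint edges of $\Delta$, and let
$\zeta=(\zeta_1,\ldots,\zeta_k)\in\naturals^k$; zero entries are allowed.
For $s=1,\ldots,k$ in turn, perform $\zeta_s$ subdivisions, the first at
$e_s$ and each later one at a half of the edge just subdivided. This
replaces $e_s$ by a path with $\zeta_s$ interior vertices. Denote the
resulting complex by $\Delta^\zeta$. It is a flag polytopal sphere, by
Lemma~\ref{lem:subdiv}. For $A\subseteq\{1,\ldots,k\}$, set
$e_A=\bigcup_{s\in A}e_s$ and $\zeta^A=\prod_{s\in A}\zeta_s$.
\hfill\qedsymbol
\end{discussion}

\begin{propn}
\label{prop:weights}
With the notation of Discussion~\ref{disc:weights},
\[
\gamma_{\Delta^\zeta}(z)=\sum_{A\,:\,e_A\in\Delta}
\zeta^A\,z^{|A|}\,\gamma_{\lk_\Delta e_A}(z).
\]
\end{propn}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\Delta'$ be the
complex obtained after treating $e_1,\ldots,e_{k-1}$, and let
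$L'=\lk_{\Delta'}e_k$. By parts \eqref{it:flag} and \eqref{it:half} of
Lemma~\ref{lem:subdiv},
\[
\gamma_{\Delta^\zeta}=\gamma_{\Delta'}+\zeta_kz\,\gamma_{L'}.
\]
By the induction hypothesis, $\gamma_{\Delta'}$ is the sum of the terms
with $k\notin A$. By part \eqref{it:link}, applied repeatedly, $L'$ is
obtained from $L=\lk_\Delta e_k$ by the construction of
Discussion~\ref{disc:weights}, using those $e_s$ with $s<k$ that are edges
of $L$, with the same weights. For $k\notin A$, we have $e_A\in L$ if and
only if $e_{A\cup\{k\}}\in\Delta$, and then
$\lk_Le_A=\lk_\Delta e_{A\cup\{k\}}$. So the induction hypothesis for $L$
shows that $\zeta_kz\,\gamma_{L'}$ is the sum of the terms with $k\in A$.
\end{proof}

\section{The $\gamma$-Vector}
\label{sec:gamma}

By the theorem of Aisbett and Volodin, Proposition~\ref{prop:weights}
cannot produce a counterexample if we start from a cross-polytope. We start
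instead from the following complex.

\begin{discussion}
\label{disc:core}
Let $\Sigma$ be the flag complex on the twelve vertices
$\ints/9\sqcup\{p_r:r\in\ints/3\}$ with edges
\begin{align*}
\{u,v\}&\quad\text{for $u,v\in\ints/9$ with $u-v\in\{\pm1,\pm2,\pm3\}$},\\
\{u,p_r\}&\quad\text{for $u\in\ints/9$ with $u\not\equiv r \pmod 3$}.
\end{align*}
There are $27+18=45$ edges. The map $u\mapsto u+1$, $p_r\mapsto p_{r+1}$ is
an automorphism of $\Sigma$. Set
\[
T_u=\{u,u+1,u+2,u+3\},\qquad R_r=\{u\in\ints/9:u\equiv r\pmod 3\}.
\]

We list the facets of $\Sigma$. The non-adjacent pairs in $\ints/9$ are
those with difference $\pm4$, and they form a nine-cycle. The gaps between
consecutive elements of a maximal independent set of a nine-cycle are
$2,2,2,3$ or $3,3,3$. Two steps along our cycle change a residue by $-1$,
and three steps change it by $3$. Hence the maximal faces contained in
$\ints/9$ are the $T_u$ and the $R_r$. The neighbours of $p_r$ are the six
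elements of $R_{r+1}\cup R_{r+2}$. The non-adjacent pairs among them are
the three disjoint pairs $\{u,u+4\}$ with $u\in R_{r+1}$. So
$O_r=\lk_\Sigma p_r$ is the boundary of an octahedron, and $R_{r+1}$ and
$R_{r+2}$ are two of its triangles. Each $T_u$ meets all three classes
$R_r$, so it lies in no $O_r$. The facets of $\Sigma$ are therefore the
nine tetrahedra $T_u$ and the $24$ tetrahedra $F\cup\{p_r\}$, where $F$ is
a triangle of $O_r$.
\hfill\qedsymbol
\end{discussion}

The polytope $Q$ in the next proof is one of the bi-cyclic polytopes
studied by Z.~Smilansky~\cite{Smi90}. We determine its facets directly.

\begin{lemma}
\label{lem:polytopal}
$\Sigma$ is a polytopal sphere of dimension three.
\end{lemma}

\begin{proof}
Let $\omega=\exp(2\pi\sqrt{-1}/9)$, and let $Q\subseteq\mathbb C^2=\mathbb
R^4$ be the convex hull of the nine points $q_u=(\omega^u,\omega^{3u})$,
$u\in\ints/9$. These points lie on a sphere, so all of them are vertices.
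Distinct characters of $\ints/9$ are linearly independent, so $\dim Q=4$. A
linear automorphism of $Q$ sends each $q_u$ to $q_{u+1}$. We identify $q_u$
with $u$.

First we show that each $T_u$ spans a facet of $Q$; it suffices to treat
$T_0$. Put $\theta_u=2\pi(u-\frac32)/9$. Both $\cos\theta_u$ and
$\cos3\theta_u$ are real linear functions of $q_u$. Let
$\alpha=\cos(\pi/9)$, $\beta=\frac12$ and
\[
\phi(c)=(c-\alpha)(c-\beta)(c+\alpha+\beta).
\]
This cubic has no quadratic term, and
$4\cos^3\theta=\cos3\theta+3\cos\theta$. Hence $\phi(\cos\theta_u)$ is an
affine function of $q_u$. For $u\in T_0$ we have
$\cos\theta_u\in\{\alpha,\beta\}$, so this function vanishes. For $u\notin
T_0$ we have $-1\le\cos\theta_u<\beta<\alpha$, and since $\alpha+\beta>1$
the function is positive. Thus $T_0$ is the vertex set of a face of $Q$.
The second coordinates of $q_0,q_1,q_2$ are affinely independent, and $q_3$
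differs from $q_0$ only in its first coordinate. So this face is a
tetrahedron.

Next, $\re\omega^{3(u-r)}\ge-\frac12$, with equality exactly when $u\notin
R_r$. Hence $R_{r+1}\cup R_{r+2}$ is the vertex set of a face of $Q$. It is
the convex hull of two equilateral triangles in parallel planes, one turned
through $40^\circ$ relative to the other. This is a triangular antiprism.
In it a vertex $u\in R_{r+1}$ is joined to the two vertices $u+1$ and $u-2$
of $R_{r+2}$, whose angular distance from $u$ is less than $120^\circ$, and
is not joined to $u+4$. So this face is a facet of $Q$ with boundary $O_r$.

We claim that $Q$ has no other facets. The graph of facets of a polytope,
in which two facets are adjacent when they share a ridge, is connected. So
it suffices to check that every triangle in one of our twelve facets lies
in a second one. The four triangles of $T_u$ are
\[
\{u,u+1,u+2\},\quad \{u+1,u+2,u+3\},\quad \{u,u+1,u+3\},\quad
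\{u,u+2,u+3\},
\]
and they lie in $T_{u-1}$, $T_{u+1}$, $O_{u+2}$ and $O_{u+1}$,
respectively. The triangles $R_{r+1}$ and $R_{r+2}$ of $O_r$ lie in
$O_{r+2}$ and $O_{r+1}$, respectively. Any other triangle of $O_r$ consists
of a pair $\{u,u+3\}$ and a common neighbour from another class. That
neighbour is $u+1$ or $u+2$, so the triangle lies in $T_u$. This proves the
claim.

Finally, for each $r$ in turn, add a vertex $p_r$ that is beyond the facet
with boundary $O_r$ and beneath all the other facets. This replaces that
facet by the pyramids over the triangles of $O_r$. By
Discussion~\ref{disc:core}, the resulting polytope has boundary $\Sigma$.
\end{proof}

The vertices $0,2,4,6$, in this order, form an induced four-cycle in
$\Sigma$. The point of the construction is that exactly one edge of this
cycle has a link with non-trivial $\gamma$-vector.

\begin{lemma}
\label{lem:links}
We have $\gamma_\Sigma=1+4z+z^2$, and $\gamma_{\lk u}=1+2z$ for all
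$u\in\ints/9$. The links of the edges $\{0,2\}$, $\{2,4\}$ and $\{4,6\}$
have $\gamma$-polynomial $1$. The link of $\{6,0\}$ has
$\gamma$-polynomial $1+z$.
\end{lemma}

\begin{proof}
We use~\eqref{eqn:lowdim}. The sphere $\Sigma$ has $12$ vertices and $45$
edges, which gives the first assertion. The neighbours of $0$, $2$ and $6$
are, respectively,
\[
\{1,2,3,6,7,8,p_1,p_2\},\quad \{0,1,3,4,5,8,p_0,p_1\},\quad
\{0,3,4,5,7,8,p_1,p_2\}.
\]
Thus $\lk 0$ is a two-sphere with eight vertices. The link of $\{0,2\}$ is
a cycle on the four vertices $1,3,8,p_1$, and the link of $\{6,0\}$ is a
cycle on the five vertices $3,7,8,p_1,p_2$. The other cases follow by
applying the automorphism of Discussion~\ref{disc:core}.
\end{proof}

We can now prove the main theorem.

\begin{thmgamma}
\stmtgamma
\end{thmgamma}

\begin{proof}
Taking the join with a zero-dimensional sphere raises $d$ by one and does
not change the $\gamma$-vector. So we may assume that $d=6$. Let $C$ be the
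four-cycle on new vertices $c_0,c_2,c_4,c_6$, in this order, and let
$\Delta=\Sigma*C$. By Lemma~\ref{lem:polytopal}, $\Delta$ is a flag
polytopal sphere of dimension five, and $\gamma_\Delta=\gamma_\Sigma$.
Consider the four pairwise disjoint edges $e_u=\{u,c_u\}$,
$u\in\{0,2,4,6\}$, with weights
\[
\zeta_0=i,\qquad \zeta_4=a-2-i,\qquad \zeta_6=j,\qquad \zeta_2=b-2-j.
\]

The link of $e_u$ in $\Delta$ is the join of $\lk_\Sigma u$ with a
zero-dimensional sphere. For $u\ne v$, the set $e_u\cup e_v$ is a face of
$\Delta$ exactly when $\{u,v\}$ is one of $\{0,2\}$, $\{2,4\}$, $\{4,6\}$,
$\{6,0\}$, and then its link is $\lk_\Sigma\{u,v\}$. No three of the $e_u$
lie in a face. Proposition~\ref{prop:weights} and Lemma~\ref{lem:links}
therefore give
\begin{align*}
\gamma_{\Delta^\zeta}
={}&1+4z+z^2+(\zeta_0+\zeta_2+\zeta_4+\zeta_6)\,z(1+2z)\\
&+(\zeta_0\zeta_2+\zeta_2\zeta_4+\zeta_4\zeta_6)\,z^2
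+\zeta_6\zeta_0\,z^2(1+z).
\end{align*}
Since $\zeta_0+\zeta_4=a-2$ and $\zeta_2+\zeta_6=b-2$, the coefficient of
$z$ is $a+b$. The coefficient of $z^2$ is
\[
1+2(a+b-4)+(a-2)(b-2)=ab-3,
\]
and that of $z^3$ is $ij$. As $\Delta^\zeta$ is a flag polytopal sphere,
this proves the first statement.

For the second, take $a=\floor{n/2}$, $b=n-a$, $i=1$ and $j=t$. Then
$ab=\floor{n^2/4}$. By Lemma~\ref{lem:triangles}, a graph with $n$ vertices
and $t$ triangles, where $1\le t\le\floor{n/2}-5$, has at most
$\floor{n^2/4}-4$ edges.
\end{proof}

\begin{example}
\label{ex:24}
Take $\zeta_0=\zeta_6=1$ and $\zeta_2=\zeta_4=3$. Table~\ref{tab:24}
follows the construction step by step. The final sphere has $h$-vector
$(1,18,96,159,96,18,1)$ and $\gamma$-vector $(1,12,33,1)$. A graph with
twelve vertices and exactly one triangle has at most $3+9+20=32$ edges.
\hfill\qedsymbol
\end{example}

\begin{table}[ht]
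\caption{Example~\ref{ex:24}}
\label{tab:24}
\begin{tabular}{|l|ccc|l|}
\hline
complex & vertices & edges & facets & $\gamma$-vector\\
\hline
$\Sigma*C$ & $16$ & $97$ & $132$ & $(1,4,1,0)$\\
$e_0$ subdivided once & $17$ & $108$ & $156$ & $(1,5,3,0)$\\
$e_6$ subdivided once & $18$ & $120$ & $185$ & $(1,6,6,1)$\\
$e_4$ subdivided three times & $21$ & $156$ & $269$ & $(1,9,15,1)$\\
$e_2$ subdivided three times & $24$ & $201$ & $389$ & $(1,12,33,1)$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
Combining the proof with~\cite{AV20}, we see that $\Sigma$ cannot be
obtained from the boundary of a cross-polytope by subdividing edges.
L.~Venturello~\cite{Ven22} constructed, for a different purpose, a flag
three-sphere with twelve vertices in which no edge can be contracted to
give a flag sphere. It may well be isomorphic to $\Sigma$, and we claim no
novelty for $\Sigma$ itself.
\end{remark}

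\begin{remark}
\label{rmk:balanced}
For $a,b\ge3$, the vector $(1,a+b,ab-3,ij)$ of Theorem~\ref{thm:gamma} is
the face vector of a three-colourable complex. Indeed, take the complete
tripartite graph with parts of sizes $a-1$, $b-1$ and $1$, add an isolated
vertex, and delete two edges between the first two parts. This leaves
$ab-3$ edges and $(a-1)(b-1)-2\ge ij$ triangles, of which we fill in $ij$.
So our examples are consistent with the two weaker conjectures
of~\cite{NP11}.
\end{remark}

\section{The $h$-Vector}
\label{sec:h}

Recall from~\cite{PB80} that a pure complex is \emph{vertex decomposable}
if it is a simplex, or if it has a vertex whose link and deletion are both
pure and vertex decomposable. Such complexes are shellable, and hence
Cohen-Macaulay over every field. Zero-dimensional complexes, connected
graphs, and joins of vertex decomposable complexes are vertex decomposable.
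The \emph{order complex} $\Delta(P)$ of a poset $P$ is the complex of its
chains; it is flag.

\begin{discussion}
\label{disc:poset}
Let $0\le i\le a-1$ and $0\le j\le b-1$. Take disjoint sets
\[
X=\{x_0\}\sqcup X_1\sqcup X_2,\qquad Y=\{y_0\}\sqcup Y_1\sqcup Y_2,
\]
where the four blocks $X_1,X_2,Y_1,Y_2$ have sizes $i$, $a-1-i$, $j$,
$b-1-j$, respectively. These sizes are the four weights. Define a poset $P$
on $X\sqcup\{w_1,w_2,w_3\}\sqcup Y$ by the cover relations
\begin{align*}
\{x_0\}\cup X_1\ &<\ w_1\ <\ Y,\\
X\ &<\ w_2\ <\ \{y_0\}\cup Y_1,\\
\{x_0\}\cup X_2\ &<\ w_3\ <\ \{y_0\}\cup Y_2.
\end{align*}
Each line means that $w_k$ covers the elements on its left and is covered
by those on its right. Every pair $(x,y)\in X\times Y$ has some $w_k$
between its members: use $w_1$ if $x\notin X_2$, use $w_2$ if $y\notin
Y_2$, and use $w_3$ otherwise. In particular $x<y$ for all such pairs.
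Every maximal chain of $P$ has three elements.
\hfill\qedsymbol
\end{discussion}

\begin{thmh}
\stmth
\end{thmh}

\begin{proof}
Let $P$ be as in Discussion~\ref{disc:poset}. We build $\Delta(P)$ one
vertex at a time. Start with the subposet $\{x_0,w_1,w_2,w_3,y_0\}$. Its
order complex is a join of three zero-dimensional complexes, so it is pure,
two-dimensional and vertex decomposable. These three properties are
preserved when we add a vertex whose link is a connected graph with at
least one edge.

First add the elements of $Y_1\cup Y_2$. When such an element is added, its
link is the path $w_1,x_0,w_2$ or the path $w_1,x_0,w_3$. Then add the
elements of $X_1\cup X_2$. The link of $x\in X_1$ is the union of the stars
joining $w_1$ to $Y$ and $w_2$ to $\{y_0\}\cup Y_1$. The link of $x\in X_2$
is the union of the stars joining $w_2$ to $\{y_0\}\cup Y_1$ and $w_3$ to
$\{y_0\}\cup Y_2$. In both cases the two stars share $y_0$, so the link is
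connected. Hence $\Delta(P)$ is pure, two-dimensional and vertex
decomposable.

Counting chains, we find
\begin{align*}
f_0&=a+b+3,\\
f_1&=ab+(i+1+b)+(a+j+1)+(a-i+b-j)=ab+2a+2b+2,\\
f_2&=(i+1)b+a(j+1)+(a-i)(b-j)=ab+a+b+ij.
\end{align*}
Therefore $h_1=f_0-3=a+b$, $h_2=f_1-2f_0+3=ab-1$ and
$h_3=f_2-f_1+f_0-1=ij$.

For the second statement, take $a=\floor{n/2}$, $b=n-a$, $i=1$ and $j=t$.
By Lemma~\ref{lem:triangles}, a graph with $n$ vertices and $t$ triangles,
where $1\le t\le\floor{n/2}-3$, has at most $\floor{n^2/4}-2$ edges.
\end{proof}

The examples are balanced, being order complexes of graded posets. Thus the
conjecture fails even for complexes that are flag, balanced and vertex
decomposable at once. There is also a consequence for Koszul algebras.

\begin{cor}
Let $\Bbbk$ be infinite. There is an Artinian Koszul $\Bbbk$-algebra with
Hilbert function $(1,8,15,1)$, but no ideal with a Gr\"obner basis of
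quadrics has a quotient with this Hilbert function.
\end{cor}

\begin{proof}
Take $a=b=4$ and $i=j=1$. The ring $\Bbbk[\Delta(P)]$ is Cohen-Macaulay,
and it is Koszul because it is defined by quadratic
monomials~\cite{Fro75}. Its quotient by a linear system of parameters is
again Koszul~\cite{BF85}, and has Hilbert function $(1,8,15,1)$. On the
other hand, a quadratic monomial ideal with Artinian quotient contains the
squares of all the variables. The Hilbert function of its quotient is
therefore a clique vector, which $(1,8,15,1)$ is not. Passing to an initial
ideal does not change the Hilbert function.
\end{proof}

We end with the upper bound. The idea of using the root of least modulus
goes back to D.~Fisher~\cite{Fis89} for clique vectors and to
Gal~\cite{Gal05} for spheres.

\begin{thmbound}
\stmtbound
\end{thmbound}

\begin{proof}
Let $\Delta$ be the complex in question, of dimension $d-1$. Write
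$h_\Delta(z)=\prod_k(1+\lambda_kz)$ with non-zero complex numbers
$\lambda_k$, and let $\lambda=\max_k|\lambda_k|$. Since $\Bbbk[\Delta]$ is
Koszul~\cite{Fro75}, the Poincar\'e series of $\Bbbk$ over it is
$(1+z)^d/h_\Delta(-z)$. This power series has non-negative coefficients.
Its poles are the numbers $1/\lambda_k$; none of them cancels, because
$h_\Delta(1)>0$. By Pringsheim's theorem its radius of convergence
$1/\lambda$ is a pole. Thus $\lambda$ is one of the $\lambda_k$.

Write $1+nz+mz^2+tz^3=\prod_{k=1}^3(1+\rho_kz)$, allowing $\rho_k=0$. We
claim that one of the $\rho_k$, say $\rho$, is real and satisfies
$\re\rho_k\le\rho$ for all $k$. If $(1,n,m,t)$ is the $h$-vector of
$\Delta$, take $\rho=\lambda$. Suppose that it is the $\gamma$-vector.
Write $\rho_k=\mu_k+\mu_k^{-1}-2$ with $|\mu_k|\ge1$.
Then~\eqref{eqn:hgamma} becomes
\[
(1+z)^6h_\Delta(z)=(1+z)^d\prod_{k=1}^3(1+\mu_kz)(1+\mu_k^{-1}z).
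\]
If every $|\mu_k|$ were $1$, then every $\rho_k$ would lie in $[-4,0]$,
contrary to $\sum_k\rho_k=n>0$. Hence $\lambda=\max_k|\mu_k|>1$, and
$\lambda$ is one of the $\mu_k$. Put $\rho=\lambda+\lambda^{-1}-2$. The
function $s\mapsto s+s^{-1}$ is increasing for $s\ge1$, so
$\re\rho_k\le|\mu_k|+|\mu_k|^{-1}-2\le\rho$ for all $k$. This proves the
claim.

It follows that $n=\sum_k\re\rho_k\le3\rho$. Since
$\rho^3-n\rho^2+m\rho-t=0$, we obtain
\[
m=\rho(n-\rho)+\frac t\rho\le\frac{n^2}4+\frac{3t}n.\qedhere
\]
\end{proof}

\begin{remark}
Let $n\ge12$ and $1\le t<n/4$, and consider the largest $m$ for which
$(1,n,m,t)$ occurs. For clique vectors it is
$\floor{n^2/4}-\floor{n/2}+t+1$. Indeed, the bound in
Lemma~\ref{lem:triangles} is attained by a balanced complete bipartite
graph on $n-1$ vertices, together with a vertex that has one neighbour on
one side and $t$ on the other. For $h$-vectors of Cohen-Macaulay flag
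complexes, Theorems~\ref{thm:h} and~\ref{thm:bound} show that it is
$\floor{n^2/4}-1$ or $\floor{n^2/4}$. For $\gamma$-vectors of flag homology
spheres, Theorems~\ref{thm:gamma} and~\ref{thm:bound} place it between
$\floor{n^2/4}-3$ and $\floor{n^2/4}$. We have not determined the exact
value in these two cases.
\end{remark}

\end{document}
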